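\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Der}{\operatorname{Der}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}

\begin{document}

\title[The first Hochschild cohomology of tame algebras]{On the Lie algebra structure of the first Hochschild cohomology of tame algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the semisimple quotient of the Lie algebra $HH^1(A)$ for every algebra $A$ of finite or tame representation type over an algebraically closed field, with no restriction on the characteristic $p$ or on the derivations considered. Let $A$ be basic and connected. For $p=2$, the Lie algebra $HH^1(A)$ is solvable unless $A$ is the group algebra of the Klein four-group. For $p\neq 2$ it is the semidirect product of its solvable radical and copies of $\Sl_2$, unless $p\geq5$ and $A\cong K[x]/(x^{pn})$. We count these copies in terms of the quiver and relations. In characteristic $3$ the count involves a new kind of subquiver, which accounts for all derivations not preserving the Jacobson radical.
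\end{abstract}

\maketitle

\section{Introduction}

The outer derivations of a finite dimensional algebra $A$ form a Lie algebra, the first Hochschild cohomology $HH^1(A)$, which is invariant under derived equivalence. Chaparro, Schroll and Solotar \cite{CSS} computed it for gentle algebras and for Brauer graph algebras of multiplicity one. Their main theorem states that, in characteristic different from $2$, it is solvable except for the Kronecker algebra and its trivial extension. Since both classes are tame, they asked to what extent solvability holds for tame algebras in general.

The strongest answer so far is due to Eisele and Raedschelders \cite{ER}. It concerns the subalgebra $HH^1_{\rad}(A)$ of classes of derivations which preserve the Jacobson radical. For $A$ non-wild, they show that $HH^1_{\rad}(A)$ is solvable in characteristic $2$. In other characteristics they show that it is made up of a solvable Lie algebra and copies of $\Sl_2$, indexed by certain chains of Kronecker subquivers. They also prove that $HH^1(A)$ itself is solvable if the characteristic is $2$ and $A$ is connected and not local. Rubio y Degrassi, Schroll and Solotar \cite{RSS} treat the whole of $HH^1(A)$ for a list of tame symmetric algebras, including those of dihedral, semidihedral and quaternion type. Further solvability criteria are given by Linckelmann and Rubio y Degrassi \cite{LR}, and Brauer graph algebras with arbitrary multiplicities are studied in \cite{ER,RSS} and by Liu and Xing \cite{LX}.

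In characteristic zero $HH^1_{\rad}(A)=HH^1(A)$. In characteristic $p>0$ the two may differ, and the difference affects solvability. Indeed, the Jacobson--Witt algebra
\[W(n)=\Der\big(K[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)\big)\]
is simple unless $(n,p)=(1,2)$, see \cite{J}, whereas $HH^1_{\rad}(K[x]/(x^p))$ is solvable. The derivations which do not preserve the radical are explicitly left aside in \cite[\S1.1]{ER}. In this paper we deal with them for all non-wild algebras, and obtain the following complete answer.

\begin{thm*}[see Theorem \ref{main}]
Let $A$ be a basic connected algebra of finite or tame representation type over an algebraically closed field $K$ of characteristic $p\geq0$. Let $\fr$ be the solvable radical of $HH^1(A)$.
\begin{enumerate}
\item If $p=2$, then $HH^1(A)$ is solvable unless $A\cong K[x,y]/(x^2,y^2)$, in which case $HH^1(A)\cong W(2)$.
\item If $p\geq5$ and $A\cong K[x]/(x^{pn})$, then $HH^1(A)/\fr\cong W(1)$. The ideal $\fr$ has a complementary subalgebra if and only if $n=1$.
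\item In all other cases
\[HH^1(A)\cong \Sl_2(K)^{\kappa+\omega}\ltimes\fr .\]
Here $\kappa$ is the number of Kronecker chains of $A$, while $\omega$ is the number of Witt chains of $A$ if $p=3$ and $\omega=0$ if $p\ne3$. Moreover, $\omega$ is the codimension of $HH^1_{\rad}(A)$ in $HH^1(A)$.
\end{enumerate}
\end{thm*}

Both kinds of chains are subquivers with explicit relations, see Definitions \ref{def:witt} and \ref{def:kron}. In characteristic $3$ every pair $(\kappa,\omega)$ occurs, and $\omega$ is unbounded even on connected algebras of finite representation type. For $p\geq5$, on the other hand, the algebras $K[x]/(x^{pn})$ are the only basic connected non-wild algebras with a derivation which does not preserve the radical. As an application we list all non-wild self-injective algebras whose first Hochschild cohomology is not solvable.

The number $\kappa$ and its contribution to the theorem are due to \cite{ER}, as is the non-local case of (1). We include short proofs of both, since we need them in a form compatible with the other derivations. The new parts are the local case of (1), the exclusion of all further examples for $p\geq5$, and the structure theory for $p=3$. They rest on the following observation. A derivation which sends a loop to a unit forces all Jordan blocks of that loop to have size divisible by $p$. This makes the algebra so large near the loop that, outside a few rigid configurations, it has a wild covering.

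\section{Background}

Throughout, $K$ is algebraically closed of characteristic $p\geq0$, and $A=KQ/I$ with $Q$ connected and $I$ admissible. Paths are composed from right to left, and $J$ is the Jacobson radical of $A$. \emph{Non-wild} means of finite or tame representation type.

\subsection{Derivations}
Let $D$ be the Lie algebra of derivations of $A$ which vanish on all the idempotents $e_i$, $i\in Q_0$. Its elements preserve each space $e_jAe_i$. Set $D_0=\{\delta\in D\mid \delta(J)\subseteq J\}$. We use the following standard facts, see \cite[\S2]{ER}.

The map $D\to HH^1(A)$ is surjective and sends $D_0$ onto $HH^1_{\rad}(A)$. Its kernel consists of inner derivations, lies in $D_0$, and is solvable because $A$ is basic. The subalgebra $D_0$ acts on each $J^n/J^{n+1}$. The kernel of its action on $J/J^2$ is nilpotent, since it maps $J^n$ into $J^{n+1}$ for every $n$.

\subsection{Wild algebras}
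We use three known results on representation type.
\begin{itemize}
\item[(T1)] If $A$ is non-wild, then so are $A^{op}$, the quotients of $A$, and the algebras $eAe$ for idempotents $e$ (see \cite{DS2}).
\item[(T2)] Let $A$ be graded by a torsion-free group, with homogeneous vertices and arrows. The \emph{covering} $\widetilde A$ is the category with objects $(i,g)$ in which the morphisms $(i,g)\to(j,hg)$ are the elements of $e_jAe_i$ of degree $h$. If $A$ is non-wild, then so is every finite full subcategory of $\widetilde A$, regarded as an algebra \cite{DS1,DS2}.
\item[(T3)] Suppose that $Q$ has no oriented cycles and $A$ is non-wild. Then the Tits form
\[q(z)=\sum_{i\in Q_0}z_i^2-\sum_{i\to j}z_iz_j+\sum_{i,j}r_{ij}z_iz_j\]
is non-negative on non-negative vectors \cite{P}. Here $r_{ij}$ is the number of relations from $i$ to $j$ in a minimal generating set of $I$. In particular, the path algebra of a connected acyclic quiver which is neither Dynkin nor Euclidean is wild.
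\end{itemize}

Let $A$ be non-wild. Applying (T2) and (T3) to $A/J^2$, graded by path length, we see that $Q$ has at most two arrows from a vertex $u$ to a vertex $v$. If there are two, we call $(u,v)$ a \emph{double}. In that case, for the same reason, \emph{no other arrow starts at $u$ and no other arrow ends at $v$}. In particular, a vertex with two loops occurs only if $A$ is local.

The next two lemmas collect the wild algebras that we need. Several of them are known, see \cite{B,D,H,R}, but we give a proof in each case. In both lemmas $i,j,j',l$ are distinct vertices, $x$ is a loop at $i$, and $b$ is an arrow $i\to j$.

\begin{lemma}\label{mono}
The following monomial algebras are wild. In each case we list the arrows other than $x$ and $b$, followed by the maximal non-zero paths.
\begin{enumerate}
\item[(a)] A loop $y$ at $j$; \ $y^2$, $yb$, $bx$.
\item[(b)] An arrow $c\colon l\to j$; \ $bx^2$, $c$.
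\item[(c)] An arrow $c\colon j\to l$; \ $cbx^2$.
\item[(d)] An arrow $c\colon j\to l$ and a loop $y$ at $l$; \ $bx^2$, $cb$, $y^2c$.
\item[(e)] Two arrows $c,c'\colon j\to l$; \ $bx^2$, $cb$, $c'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Grade the algebra by the free group on its arrows, so that the components of the covering are trees with zero relations. In each case we give a subtree with three arms. Each arm is read from the centre outwards, and a bar marks an arrow pointing towards the centre.
\[
\begin{array}{c|c|lll}
 &\text{centre over}&\multicolumn{3}{c}{\text{arms}}\\ \hline
\text{(a)}& j&(\bar y)&(\bar b,x,b)&(y,\bar b,x,b)\\
\text{(b)}& i&(b,\bar c)&(x,b,\bar c)&(\bar x,b,\bar c)\\
\text{(c)}& i&(b,c)&(x,b,c)&(\bar x,b,c)\\
\text{(d)}& i&(b)&(x,b)&(\bar x,b,c,\bar y,\bar y,\bar c)\\
\text{(e)}& i&(b)&(x,b)&(\bar x,b,c,\bar c',c,\bar c')
\end{array}
\]
Every directed path in these trees is non-zero in the algebra, so each tree is a full subcategory without relations. Each properly contains one of $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$.
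\end{proof}

\begin{lemma}\label{graded}
The following algebras are wild.
\begin{enumerate}
\item[(a)] $K[x,y]/(x^3,x^2y,y^2)$ and $K[x]/(x^3)\otimes (KA_5/\rad^2)$, with $A_5$ linearly oriented.
\item[(b)] The algebra with arrows $x,b$ and relations $x^5=bx^3=0$.
\item[(c)] The algebra with arrows $x,b$, a loop $y$ at $j$, and relations $yb=bx$, $x^5=y^5=0$.
\item[(d)] The algebra with arrows $x,b$ and $c\colon j\to i$, and relations $cb=x^3$, $bc=bxc=bx^2c=0$.
\item[(e)] The algebras with arrows $x,b$ and $b'\colon i\to j'$ and the relation $x^3=0$, where $j$ carries either no loop or a loop $y$ with $y^3=0$ and $yb=bx$, and likewise for $j'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Grade the first algebra by $\mathbb Z^2$ and the second by the degree in $x$, numbering the vertices of $A_5$ from $-2$ to $2$. In both coverings the objects are pairs of integers. A non-zero morphism $(t,s)\to(t',s')$ requires $0\leq t'-t\leq2$ and $0\leq s'-s\leq1$. Consider the object $(0,0)$ together with the three sequences
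\[(-1,0);\qquad (0,1),(-2,1),(-2,2);\qquad (1,0),(1,-1),(2,-1),(2,-2).\]
They form a tree without relations with arms of lengths $1,3,4$, which is wild.

In the other cases let the loops have degree $1$, let $b,b'$ have degree $0$ and let $c$ have degree $3$. Write $M_t=(i,t)$, $W_t=(j,t)$ and $W'_t=(j',t)$.

(b) The objects $M_0,\dots,M_4,W_1,W_2$ form a tree without relations which properly contains $\widetilde D_5$.

(c) The objects $M_0,\dots,M_4,W_{-3},\dots,W_1$ form two linear quivers joined by arrows $M_0\to W_0$ and $M_1\to W_1$. The only relation is the commutativity of the resulting square. The Tits form takes the value $78-88+9=-1$ on the vector $(3,4,3,2,1;\,1,2,3,4,3)$.

(d) This algebra has a basis consisting of $e_j$, the $x^s$ with $s\leq5$, and the $bx^s$ and $x^sc$ with $s\leq2$. The objects $M_1,\dots,M_4,W_0,W_2,W_3$ give the quiver with arrows
\[M_1\to M_2\to M_3\to M_4,\qquad W_0\to M_3,\qquad M_2\to W_2,\qquad M_3\to W_3 .\]
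The only relation is that $W_0\to M_3\to W_3$ vanishes. The Tits form takes the value $-1$ on $(2,4,4,2;\,1,2,2)$.

(e) The objects $M_0,M_1,M_2,W_1,W_1'$ form a quiver of type $\widetilde D_4$ without relations. Add $W_2$ if $j$ has no loop, and add $W_{-1}$ if it has one. This gives a strictly larger tree without relations.
\end{proof}

\section{Components of the first cohomology of a non-wild algebra}

In this section $A$ is non-wild. We treat in turn local algebras, derivations moving a loop out of the radical, and derivations acting on doubles.

\subsection{Local algebras}

\begin{proposition}\label{local}
Let $A$ be local.
\begin{enumerate}
\item If $p\neq2$ and $D\neq D_0$, then $p>0$ and $A\cong K[x]/(x^{pn})$ for some $n\geq 1$.
\item If $p=2$, then $D$ is solvable unless $A\cong K[x,y]/(x^2,y^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $V=J/J^2$, so that $\dim V\leq2$. Every $\delta\in D$ maps $J^{n+1}$ into $J^n$. It therefore induces a linear form $\varepsilon_\delta\colon V\to A/J=K$, which vanishes exactly when $\delta\in D_0$. Let $P$ be the kernel of the multiplication $V\otimes V\to J^2/J^3$. Applying $\delta$ to a relation gives
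\begin{equation}\label{eq:P}
(\varepsilon_\delta\otimes1+1\otimes\varepsilon_\delta)(P)=0 .
\end{equation}
If $\dim V=2$, then $A/J^3$ is determined by $P$. By Lemma \ref{graded}(a), for every basis $x,y$ of $V$ we have
\begin{equation}\label{eq:drozd}
P\not\subseteq\langle\, y\otimes y,\ x\otimes y-y\otimes x\,\rangle .
\end{equation}

(1) Choose $\delta\notin D_0$. If $\dim V=2$, take a basis with $\varepsilon_\delta(x)=1$ and $\varepsilon_\delta(y)=0$. As $p\neq2$, equation \eqref{eq:P} then contradicts \eqref{eq:drozd}. Hence $A=K[x]/(x^m)$ and $\delta(x)$ is a unit. From $0=\delta(x^m)=mx^{m-1}\delta(x)$ we get $m=0$ in $K$.

(2) The Lie algebra $\gl_2(K)$ is solvable in characteristic $2$, so $D_0$ is solvable. Note also that $D$ is closed under squaring. We distinguish cases according to $\dim D/D_0$, the case $D=D_0$ being clear.

Suppose that $D=K\delta_0\oplus D_0$, and let $N=\{z\in J\mid \delta_0(z)\in J\}$. This is an ideal containing $J^2$, with $A/N\cong K[x]/(x^2)$, and every element of $D$ maps it into $J$. For $z\in N$ and $\eta\in D_0$, the elements $\delta_0^2(z)$ and $\delta_0\eta(z)=[\delta_0,\eta](z)+\eta\delta_0(z)$ lie in $J$. Hence $N$ is $D$-stable. The map $D\to\Der(A/N)$ has a two-dimensional target and its kernel lies in $D_0$, so $D$ is solvable.

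Now suppose that $\dim D/D_0=2$. By \eqref{eq:P}, the space $P$ lies in the space of symmetric tensors
\[\Sigma=\langle\, x\otimes x,\ y\otimes y,\ \sigma\,\rangle,\qquad \sigma=x\otimes y+y\otimes x .\]
The line $K\sigma$ does not depend on the basis. If $P=\Sigma$, then $J^3=J^4=0$ and $A\cong K[x,y]/(x^2,y^2)$. Assume that $P\neq\Sigma$, and let $f$ be a non-zero linear form on $\Sigma$ which vanishes on $P$. The quadratic form $v\mapsto f(v\otimes v)$ has a zero $y\neq0$. If $f(\sigma)=0$, then $\ker f=\langle y\otimes y,\sigma\rangle$, contradicting \eqref{eq:drozd}. Thus $f(\sigma)\neq0$ for every such $f$. It follows that $P=\ker f$ and that the quadratic form has two independent zeros. We may therefore choose the basis so that
\[P=\langle x\otimes x,\ y\otimes y\rangle .\]
Since $D_0$ preserves $P$, it acts on $V$ by diagonal matrices.

The ideal generated by the commutators of $A$ is $D$-stable, and the quotient by it is $K[x,y]/(x^2,y^2)$. Let $L$ and $L_0$ be the images of $D$ and $D_0$ in $W(2)$. The kernel of $D\to L$ lies in $D_0$, so it suffices to show that $L$ is solvable. We have $L/L_0\cong V^*$ as $L_0$-modules.

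First, $L_0$ acts faithfully on $V$. Indeed, an element acting as zero has the form $\eta=xy(\alpha\partial_x+\beta\partial_y)$. If $\delta\in L$ has constant term $\partial_x$, then $[\delta,\eta]$ lies in $L_0$ and has linear part $y(\alpha\partial_x+\beta\partial_y)$. This must be diagonal, so $\alpha=0$. By symmetry $\beta=0$.

Thus $L_0$ embeds in the diagonal matrices, compatibly with squaring. It is therefore a torus and acts diagonalisably on $L$. Write $L=L_0\oplus K\delta_1\oplus K\delta_2$, where $\delta_1,\delta_2$ are weight vectors whose weights $\chi_1,\chi_2$ are the two diagonal entries. The element $\gamma=[\delta_1,\delta_2]$ has weight $\chi_1+\chi_2$. There are four cases.
\begin{itemize}
\item If $\chi_1=\chi_2=0$, then $L_0=0$ and $\dim L=2$.
\item If $\chi_1\neq0=\chi_2$, or vice versa, then the non-zero weight space is a one-dimensional ideal with abelian quotient.
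\item If $\chi_1,\chi_2$ are non-zero and distinct, then $\chi_1+\chi_2$ is not a weight of $L$, so $\gamma=0$.
\item If $\chi_1=\chi_2\neq0$, then $\gamma$ and $\delta_1^2$ have weight zero and lie in $L_0$. Now $\chi_1(\gamma)\delta_1=[\delta_1,\gamma]=[\delta_1^2,\delta_2]\in K\delta_2$. Hence $\chi_1(\gamma)=\chi_2(\gamma)=0$ and $\gamma=0$.
\end{itemize}
In the last two cases $K\delta_1\oplus K\delta_2$ is an abelian ideal with abelian quotient. So $L$ is solvable in every case.
\end{proof}

\subsection{Witt chains}\label{sec:witt}
In this subsection we assume that $Q$ has at most one loop at each vertex, which is automatic if $A$ is not local. The loop at $i$, if there is one, is denoted by $x_i$.

Call $i$ \emph{mobile} if it has a loop and $\delta(x_i)$ is a unit of $e_iAe_i$ for some $\delta\in D$. Thus $D=D_0$ if and only if there are no mobile vertices. A \emph{cluster} is the vertex set of a connected component of the full subquiver on the mobile vertices.

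The ideal generated by the arrows which are not loops is $D$-stable, as noted in \cite[\S2]{ER}. The quotient by it is a product of algebras $K[x_i]/(x_i^{m_i})$. If $i$ is mobile, then $m_i=0$ in $K$, and in particular $p>0$. Let $N$ be the ideal generated by the arrows which are not loops, the loops at non-mobile vertices, and the powers $x_i^p$ for $i$ mobile. Then $N$ is $D$-stable, and
\begin{equation}\label{eq:N}
A/N=\prod_{i\in Q_0}R_i,\qquad R_i=\begin{cases}K[x_i]/(x_i^p)&\text{if $i$ is mobile},\\ K&\text{otherwise.}\end{cases}
\end{equation}
The kernel of $D\to\prod_i\Der(R_i)$ is contained in $D_0$.

\begin{definition}\label{def:witt}
Let $p=3$. A \emph{Witt chain} is a set of $r\geq1$ vertices $C=\{i_1,\dots,i_r\}$ with the following properties. The arrows incident with $C$ are one loop $x_s$ at each $i_s$, one arrow $a_s\colon i_s\to i_{s+1}$ for each $s<r$, and possibly one or both of the arrows $a$ and $b$ in
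\[l\xrightarrow{\ a\ }i_1\xrightarrow{\ a_1\ }i_2\longrightarrow\cdots\xrightarrow{\ a_{r-1}\ }i_r\xrightarrow{\ b\ }j .\]
Here $l,j\notin C$, and $l=j$ is allowed. Moreover, these arrows can be chosen in $A$ so that the following hold.
\begin{itemize}
\item[(W1)] $x_{s+1}a_s=a_sx_s$ for all $s<r$.
\item[(W2)] $\dim e_vAe_u$ is divisible by $3$ whenever $u\in C$ or $v\in C$.
\item[(W3)] If $b$ is present, it is the only arrow ending at $j$, and $Jb=0$, $x_r^3=0$. If $a$ is present, it is the only arrow starting at $l$, and $aJ=0$, $x_1^3=0$.
\item[(W4)] If both $a$ and $b$ are present, then for some $0\leq d\leq3$ the space
\[U=\{f\in K[x]\mid b\,a_{r-1}\cdots a_1f(x_1)\,a=0\}\]
is spanned by the ideal $(x^3)$ and the monomials $x^t$ with $t<d$.
\end{itemize}
\end{definition}

For example, the vertex of $K[x]/(x^{3n})$ is a Witt chain. Recall that $W(1)\cong\Sl_2(K)$ when $p=3$. The following theorem is the main result of this section.

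\begin{theorem}\label{witt}
Let $p\neq2$.
\begin{enumerate}
\item If $A$ is not local and has a mobile vertex, then $p=3$.
\item If $p=3$, then the clusters are precisely the Witt chains.
\item For each Witt chain $C$ there is a subalgebra $\fs_C\subseteq D$ which maps isomorphically onto $\Der(R_{i_1})=W(1)$. It kills all arrows not incident with $C$, and preserves the subalgebra generated by the arrows incident with $C$.
\end{enumerate}
\end{theorem}

We prove this through a series of lemmas, in which $p$ is odd. Each of them has a dual, obtained by passing to $A^{op}$, which we use freely.

Let $i$ be mobile and put $\Lambda_i=e_iAe_i$. By (T1) and Proposition \ref{local}(1),
\[\Lambda_i=K[x_i]/(x_i^{pn_i})\quad\text{for some } n_i\geq1,\qquad\text{and so}\qquad e_iNe_i=x_i^p\Lambda_i .\]
The first lemma is a version of the classical fact that a module with a connection over $K[x]/(x^p)$ is free.

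\begin{lemma}\label{jordan}
Let $i$ be mobile, and let $X$ be the quotient of two $D$-stable left, or right, $\Lambda_i$-modules contained in $A$. Then all Jordan blocks of $x_i$ on $X$ have size divisible by $p$. In particular, if $x_i^p$ acts as zero, then $X$ is a free $R_i$-module.
\end{lemma}

\begin{proof}
Write $x=x_i$ and choose $\delta$ such that $\delta(x)$ is a unit. Let $z$ generate a direct summand of $X$ of dimension $s$. Applying $\delta$ to $x^sz=0$ gives $s\,\delta(x)x^{s-1}z\in x^sX$. Since $x^{s-1}z\notin x^sX$, we have $p\mid s$.
\end{proof}

Let $B$ be the quotient of $A$ by $N^2$ and by the elements $x_i^p$ with $i$ mobile. The idempotents and the loops at mobile vertices generate a subalgebra of $B$ isomorphic to $A/N$. The image of $N$ is a complementary ideal of square zero. So $B$ is graded by $\mathbb Z$, in degrees $0$ and $1$. In its covering $\widetilde B$ the object $(i,n)$ has endomorphism ring $R_i$, and for $i\neq j$ the morphisms $(i,n)\to(j,n+1)$ form the bimodule $e_j(N/N^2)e_i$.

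\begin{lemma}\label{rankone}
Let $b\colon i\to j$ be an arrow with $i$ mobile and $j\neq i$, and let $M=e_j(N/N^2)e_i$.
\begin{enumerate}
\item $M=bR_i$ is free of rank one over $R_i$. If $j$ is mobile, then $x_jb=bf(x_i)$ in $M$ for a polynomial $f$ with $f(0)=0\neq f'(0)$.
\item $p=3$.
\item $b$ is the only arrow starting at $i$ other than $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is a loop at $i$, so $b$ is the only arrow $i\to j$ and generates $M$ as an $R_j$-$R_i$-bimodule. If $j$ is not mobile, the claim follows from Lemma \ref{jordan}.

Suppose that $j$ is mobile. Then $M\cong K[x,y]/\mathfrak b$, where $x$ and $y$ act as $x_i$ and $x_j$. If $\mathfrak b\subseteq(x,y)^2$, then the full subcategory of $\widetilde B$ on $(i,0),(j,1)$ maps onto the algebra of Lemma \ref{mono}(a), which is impossible. So $K[x,y]/\mathfrak b$ is generated by one of $x$ and $y$, and has dimension at most $p$. By Lemma \ref{jordan} it is free over both $R_i$ and $R_j$. Hence it has dimension $p$ and is generated by each of $x$ and $y$, which proves (1). Note that after replacing $x_j$ by another generator of $R_j$ we may take $f(x)=x$.

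(2) If $p\geq5$, the same subcategory maps onto the algebra of Lemma \ref{graded}(c) or (b), according as $j$ is mobile or not.

(3) A second such arrow would end at a vertex $j'\neq i,j$. By (1) and (2), the full subcategory of $\widetilde B$ on $(i,0),(j,1),(j',1)$ would be one of the algebras of Lemma \ref{graded}(e).
\end{proof}

The next lemma shows that a cluster is cut off from the rest of the algebra.

\begin{lemma}\label{node}
Let $b\colon i\to j$ be an arrow with $i$ mobile and $j$ not mobile. Then $b$ is the only arrow ending at $j$, and we have $x_i^3=0$ and $Jb=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{rankone} we have $p=3$. Write $x=x_i$ and $\Lambda=\Lambda_i$.

\emph{Step 1: $b$ is the only arrow ending at $j$.} Another such arrow would start at a vertex $l\neq i$, possibly $l=j$. The full subcategory of $\widetilde B$ on $(i,0),(l,0),(j,1)$ would then map onto the algebra of Lemma \ref{mono}(b).

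\emph{Step 2: $x^3=0$.} Suppose not, so that $n_i\geq2$. Put $e=e_i+e_j$ and $X=e_iAe_j$. By Step 1 we have $e_jAe_i=b\Lambda$ and $e_jAe_j=Ke_j\oplus bX$. The ideal $Xb=e_iAe_jAe_i$ of $\Lambda$ is $D$-stable and contained in $x^3\Lambda$. By Lemma \ref{jordan}, either $Xb=x^3\Lambda$ or $Xb\subseteq x^6\Lambda$. Let $X_0=\{z\in X\mid zb\in x^6\Lambda\}$. Using $Xb\subseteq x^3\Lambda$, one checks directly that
\[x^6\Lambda\ \oplus\ bx^3\Lambda\ \oplus\ X_0\ \oplus\ bX\]
is an ideal of $eAe$. The components of the quotient are $K[x]/(x^6)$, the three-dimensional space $b\Lambda/bx^3\Lambda$, the space $X/X_0\cong(Xb+x^6\Lambda)/x^6\Lambda$, and $Ke_j$.

If $X=X_0$, this quotient maps onto the algebra of Lemma \ref{graded}(b). Otherwise there is $c\in X$ with $cb=x^3$, and the quotient is the algebra of Lemma \ref{graded}(d). Both contradict (T1).

\emph{Step 3: $Jb=0$.} We now have $\Lambda=R_i$ and $e_iNe_i=0$. Lemma \ref{rankone}(3) gives $Ne_i=Ab\Lambda$. As $Ne_j=Je_j$, it follows that $N^2e_i=Jb\Lambda$. Suppose that this is non-zero. Since $N$ is nilpotent, there is a vertex $l$ with
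\[Y=e_l(N^2/N^3)e_i\neq0 .\]
We have $l\neq i$ because $e_iNe_i=0$. We have $l\neq j$ because $e_jAe_i=b\Lambda$ embeds in $N/N^2$. Thus $Y$ is spanned by the paths $x_l^tcbx^s$, where $c$ is an arrow $j\to l$ and $t=0$ unless $l$ is mobile.

Keep the vertices $i,j,l$, the arrows $x$ and $b$, the arrows $j\to l$, and the loop $x_l$ if $l$ is mobile. Let $A'$ be the quotient of $A$ by all other vertices and arrows, by $N^3$, and by $x_l^3$ if $l$ is mobile. A path from $i$ to $l$ containing a deleted arrow lies in $N^3$. A path from $i$ to $j$, or from $j$ to $l$, containing a deleted arrow lies in $N^2$. With the dual of Lemma \ref{rankone}(1), this gives
\[e_jA'e_i=b\Lambda,\qquad e_lA'e_j=e_l(N/N^2)e_j,\qquad e_lA'e_i=Y .\]

If $l$ is not mobile and there is a single arrow $c\colon j\to l$, then $Y=cb\Lambda$ is free by Lemma \ref{jordan}. So $A'$ is the algebra of Lemma \ref{mono}(c).

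Otherwise, factor out a maximal sub-bimodule of $Y$, which is an ideal of $A'$. What remains of $Y$ is spanned by a single path $cb$ and is annihilated by the loops. If $l$ is mobile, then $c$ is the only arrow $j\to l$ and $e_lA'e_j=R_lc$ is free, so we obtain the algebra of Lemma \ref{mono}(d). If $l$ is not mobile, there is a second arrow $c'\colon j\to l$, which we may choose so that $c'b=0$. We then obtain the algebra of Lemma \ref{mono}(e). All three cases are impossible.
\end{proof}

\begin{lemma}\label{cluster}
If $p=3$, then every cluster is a Witt chain.
\end{lemma}

\begin{proof}
Let $C$ be a cluster. By Lemma \ref{rankone}(3) and its dual, apart from its loop each vertex of $C$ has at most one outgoing and at most one incoming arrow. Ignoring loops, $C$ is therefore a linearly oriented path or an oriented cycle.

Suppose it is a cycle, and let $v_1\to\cdots\to v_5$ be a walk along it. Consider the full subcategory of $\widetilde B$ on the five distinct objects $(v_s,s)$. Choosing the generators of their endomorphism rings successively as in Lemma \ref{rankone}(1), we see that it is $K[x]/(x^3)\otimes(KA_5/\rad^2)$. This contradicts Lemma \ref{graded}(a).

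So the arrows incident with $C$ are as in Definition \ref{def:witt}, and $l$ and $j$ are not mobile. Lemma \ref{jordan} gives (W2), and Lemma \ref{node} and its dual give (W3). In particular, a non-zero path between vertices of $C$ does not leave $C$.

It follows that $e_{i_{s+1}}Ae_{i_s}\cong K[x,y]/\mathfrak b$, generated by $a_s$, where $x$ and $y$ act as $x_s$ and $x_{s+1}$. Reduction modulo $N^2$ amounts to factoring out $x^3$ and $y^3$. By Lemma \ref{rankone}(1), the ideal $\mathfrak b$ contains an element with linear part $y-\mu x$, where $\mu\neq0$. Hence $x_{s+1}a_s=a_sf(x_s)$ holds in $A$ for some $f$ with $f(0)=0\neq f'(0)$. Replace $x_{s+1}$ by $f^{-1}(x_{s+1})$, where $f^{-1}$ is the inverse power series. Doing this successively for $s=1,\dots,r-1$ gives (W1).

Finally, suppose that $a$ and $b$ are both present. Since $x_1^3=0$, we may work with the image $\overline U$ of $U$ in $K[x]/(x^3)$. Choose $\delta\in D$ such that $\delta(x_1)=g(x_1)$ is a unit. We have
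\[\delta(a)\in K[x_1]a,\qquad \delta(a_s)\in a_sK[x_s],\qquad \delta(b)\in bK[x_r].\]
By (W1), the space $\overline U$ is therefore stable under an operator $f\mapsto gf'+hf$. This operator lowers the order of vanishing at $x=0$ by exactly one if that order is $1$ or $2$. So the orders of the non-zero elements of $\overline U$ are $0,\dots,d-1$, where $d=\dim\overline U$.

If $d=1$, then $\overline U=Ku$ for a unit $u$. If $d=2$, then $\overline U=\langle 1+\alpha x^2,\ x+\beta x^2\rangle=\langle u,ux\rangle$, where $u=1+\beta x+\alpha x^2$. In both cases replacing $a$ by $u(x_1)a$ gives (W4). For $d=0$ and $d=3$ there is nothing to do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{witt}]
Part (1) is Lemma \ref{rankone}(2) and its dual, since $Q$ is connected.

For (3), let $C$ be a Witt chain. Put $\lambda=(1-d)/2\in K$ if (W4) applies, and $\lambda=0$ otherwise. For $g\in\langle1,x,x^2\rangle$ define a derivation $\delta_g$ of $KQ$ by
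\[\delta_g(x_s)=g(x_s),\qquad \delta_g(a)=\lambda g'(x_1)\,a,\]
and let it vanish on all other arrows and on the vertices. Evaluating on the arrows shows that $[\delta_g,\delta_h]=\delta_{gh'-hg'}$. It remains to prove that $\delta_g(I)\subseteq I$.

Let $I'\subseteq I$ be the ideal generated by the elements $x_{s+1}a_s-a_sx_s$ and by the paths $cb$ and $ac$, with $c$ an arrow. It is stable under $\delta_g$. Modulo $I'$, a path containing an arrow incident with $C$ is either zero or runs along the diagram in Definition \ref{def:witt}. For a pair of vertices $u,v$ there are thus two possibilities.

If no path from $u$ to $v$ runs along the diagram, then $\delta_g$ kills $e_v(KQ/I')e_u$. Otherwise the paths from $u$ to $v$ along the diagram span a free $K[x]$-module of rank one, which by (W3) contains $e_v(I/I')e_u$. On this module $\delta_g$ acts by $f\mapsto gf'$ or by $f\mapsto gf'+\lambda g'f$. If $u\in C$ or $v\in C$, then $e_v(I/I')e_u$ corresponds to an ideal $(x^{3n})$ by (W2), and this ideal is stable. If $(u,v)=(l,j)$, it corresponds to $U$. The space $U$ is clearly stable for $g=1$ and $g=x$. For $g=x^2$ it is stable because $x^t\mapsto(t+1-d)x^{t+1}$. This proves (3).

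In particular, the derivation $\delta_1$ shows that all vertices of a Witt chain are mobile. The vertices $l$ and $j$ have no loops by (W3), so a Witt chain is a cluster. Together with Lemma \ref{cluster} this proves (2).
\end{proof}

\subsection{Kronecker chains}
In this subsection $p\neq2$, and $A$ may again have two loops at a vertex. The results are essentially those of \cite[\S5]{ER}. What we call Kronecker chains corresponds to their maximal Kronecker chains with standard relations. For a double $\tau=(u,v)$ put $V_\tau=e_v(J/J^2)e_u$.

\begin{definition}\label{def:kron}
A \emph{Kronecker chain} is a sequence of $n\geq1$ distinct doubles $\tau_s=(u_{s-1},u_s)$ whose arrows $\alpha_s,\beta_s$ can be chosen so that
\begin{equation}\label{eq:K}
\alpha_{s+1}\alpha_s=\beta_{s+1}\beta_s=\alpha_{s+1}\beta_s+\beta_{s+1}\alpha_s=0,\qquad \alpha_{s+1}\beta_s\neq0
\end{equation}
for $1\leq s<n$, and so that one of the following holds.
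\begin{itemize}
\item The chain is \emph{open}: $\alpha_1J=\beta_1J=0$ and $J\alpha_n=J\beta_n=0$.
\item The chain is \emph{closed}: $u_n=u_0$, and \eqref{eq:K} also holds for $s=n$, with indices modulo $n$.
\end{itemize}
Closed chains which differ by a rotation are identified.
\end{definition}

A chain is determined by any one of its doubles. Indeed, $\tau_s$ has a successor exactly when $J^2e_{u_{s-1}}\neq0$, the successor is then the unique double starting at $u_s$, and dually for predecessors.

Let $S$ be the last term of the derived series of $D_0$. As $S$ is perfect, it acts trivially on the one-dimensional spaces $e_v(J/J^2)e_u$. Its image in each $\gl(V_\tau)$ is either $0$ or $\Sl(V_\tau)$. In the second case we call $\tau$ \emph{active}.

\begin{proposition}\label{kron}
\begin{enumerate}
\item For each Kronecker chain $T$ there is a subalgebra $\fs_T\cong\Sl_2(K)$ of $D_0$ which acts naturally on every $\langle\alpha_s,\beta_s\rangle$ and kills all other arrows.
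\item Every active double lies in a Kronecker chain, along which the $S$-modules $V_{\tau_s}$ are isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\Sl_2(K)$ act on $KQ$ by derivations as in the statement. The ideal $I'\subseteq I$ generated by the quadratic relations in Definition \ref{def:kron} is stable. Modulo $I'$, a path of length at least two which contains an arrow of $T$ is either zero or $\pm\alpha_{s+1}\beta_s$, and $\Sl_2(K)$ kills these elements. Hence $\Sl_2(K)$ maps $I$ into $I'$.

(2) Let $\tau=(u,v)$ be active and suppose that $J^2e_u\neq0$. Choose a vertex $w$ with $Y=e_w(J^2/J^3)e_u\neq0$, and put $V'=e_w(J/J^2)e_v$. The kernel $P$ of the multiplication $V'\otimes V_\tau\to Y$ is a proper $S$-submodule. The covering of the graded algebra $A/J^3$ has a full subcategory on $(u,0),(v,1),(w,2)$, with arrow spaces $V_\tau$ and $V'$ and with relations $P$.

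If $S$ acts trivially on $V'$, then $P=V''\otimes V_\tau$ with $V''\neq V'$. This subcategory then maps onto the path algebra of $\bullet\rightrightarrows\bullet\to\bullet$, which is wild. So $(v,w)$ is an active double. The Tits form takes the value $\dim P-2$ on $(1,2,1)$, so $\dim P\geq2$ and the module $V'\otimes V_\tau$ is not simple.

The image of $S$ in $\Sl(V')\times\Sl(V_\tau)$ maps onto both simple factors and is not the whole product. It is therefore the graph of an isomorphism, which is induced by an isomorphism of $S$-modules $V_\tau\cong V'$. Under this identification $V'\otimes V_\tau$ is the direct sum of the symmetric and the alternating tensors, which are simple modules of dimensions $3$ and $1$. Hence $P$ is the space of symmetric tensors. The dual statement holds if $e_vJ^2\neq0$.

Starting from $\tau$ and moving in both directions, we obtain a sequence of active doubles which either closes up or stops at both ends. If it stops, the conditions for an open chain hold at its ends. Choose bases $\alpha_s,\beta_s$ which correspond under the isomorphisms of $S$-modules. If the sequence closes up, the composite of these isomorphisms is a scalar by Schur's lemma, and a scalar does not change $P$. So \eqref{eq:K} holds modulo $J^3$ for all the required $s$.

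Finally, $J^3e_{u_{s-1}}=0$ for all $s$. If the sequence is open and $s\geq n-1$, this follows from $J\alpha_n=J\beta_n=0$. Otherwise $(J^3/J^4)e_{u_{s-1}}$ is a quotient of $\bigwedge^3K^2=0$, and Nakayama's lemma applies. Thus \eqref{eq:K} holds in $A$.
\end{proof}

\section{The Lie algebra structure of $HH^1(A)$}

We now combine the preceding results. Let $\kappa$ be the number of Kronecker chains of $A$. Let $\omega$ be the number of Witt chains if $p=3$, and put $\omega=0$ otherwise.

\begin{theorem}\label{main}
Let $A$ be basic, connected and non-wild, and let $\fr$ be the solvable radical of $HH^1(A)$.
\begin{enumerate}
\item If $p=2$, then $HH^1(A)$ is solvable unless $A\cong K[x,y]/(x^2,y^2)$, in which case $HH^1(A)\cong W(2)$.
\item If $p\geq5$ and $A\cong K[x]/(x^{pn})$, then $HH^1(A)/\fr\cong W(1)$. The ideal $\fr$ has a complementary subalgebra if and only if $n=1$.
\item In all other cases $HH^1(A)\cong\Sl_2(K)^{\kappa+\omega}\ltimes\fr$ and $\dim HH^1(A)/HH^1_{\rad}(A)=\omega$.
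\end{enumerate}
\end{theorem}

\begin{proof}
(1) The local case is Proposition \ref{local}(2). In the non-local case we argue as in \cite{ER}. The subalgebra $D_0$ is solvable because $\gl_2(K)$ is. It contains the kernel of the map $D\to\prod_i\Der(R_i)$ given by \eqref{eq:N}, and each $\Der(R_i)$ has dimension at most $2$. So $D$ is solvable.

(2) Here $HH^1(A)=A\partial_x$ maps onto the simple Lie algebra $W(1)$, with nilpotent kernel $x^pA\partial_x$. So this kernel is $\fr$, and it vanishes for $n=1$.

Suppose that $n\geq2$ and that $\fr$ has a complementary subalgebra. Let $\xi_k$, for $-1\leq k\leq p-2$, be its element lifting $x^{k+1}\partial_x$. Write $\xi_k=z_k\xi_{-1}$ with $z_k\in A$. Then $t=z_0$ generates $J$, and the relation $[\xi_{-1},\xi_0]=\xi_{-1}$ shows that $\xi_{-1}=\partial_t$. The relations $[\xi_{-1},\xi_k]=(k+1)\xi_{k-1}$ and $[\xi_0,\xi_k]=k\xi_k$ give
\[(k+1)z_k=t\,\partial_t(z_k)=(k+1)\,t\,z_{k-1}\qquad(0\leq k\leq p-2).\]
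Hence $z_k=t^{k+1}$, and $[\xi_1,\xi_{p-2}]=(p-3)t^p\partial_t\neq0$. The corresponding bracket in $W(1)$ is zero, a contradiction.

(3) By Proposition \ref{local}(1) and Theorem \ref{witt}, either $D=D_0$ and $\omega=0$, or $p=3$ and the mobile vertices are partitioned into the $\omega$ Witt chains. Let $C$ be a Witt chain and $\delta\in D$. Applying $\delta$ to (W1) and reducing modulo $J^2$ shows that all the $\delta(x_s)$ have the same constant term. So $\delta\in D_0$ if and only if this constant term vanishes for every $C$. With Theorem \ref{witt}(3) we obtain $\dim D/D_0=\omega$.

Next, $D$ acts on $V_\tau$ for every double $\tau=(u,v)$. If $u=v$, then $A$ is local and $D=D_0$. If $u\neq v$, then $e_vJe_u=e_vAe_u$ and $e_vJ^2e_u=e_vAe_uAe_vAe_u$, and both spaces are $D$-stable. Choosing one double in each Kronecker chain and the first vertex of each Witt chain, we get a homomorphism
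\[\rho\colon D\longrightarrow\prod_{T}\mathfrak{pgl}(V_{\tau_1})\times\prod_{C}\Der(R_{i_1})\ \cong\ \Sl_2(K)^{\kappa+\omega}.\]
Distinct chains, of either kind, have no arrows in common. Hence the subalgebras $\fs_T$ and $\fs_C$ commute with one another, and each maps isomorphically onto its own factor. So $\rho$ is a split surjection.

By the first paragraph, $\ker\rho\subseteq D_0$. Let $S'$ be the last term of the derived series of $\ker\rho$, so that $S'\subseteq S$. It is perfect and acts by scalars on the chosen spaces $V_{\tau_1}$, so it acts trivially on them. By Proposition \ref{kron}(2) it acts trivially on all of $J/J^2$. Thus $S'$ is both nilpotent and perfect, that is, $S'=0$. Therefore $\ker\rho$ is the solvable radical of $D$. It contains the kernel of $D\to HH^1(A)$, which is a solvable ideal, and the result follows.
\end{proof}

The theorem does not require knowing which Witt chains can appear in a non-wild algebra, and we do not classify them here. The following example shows that there is no restriction on their number.

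\begin{example}\label{ex}
Let $p=3$, and let $H$ be the algebra with an arrow $a\colon l\to i$, a loop $x$ at $i$, and the single relation $x^3=0$. It is of finite representation type \cite{B}. As $H$ is monomial, this is decided by the Tits forms of the subtrees of its universal covering, and so does not depend on the field. The vertex $i$ is a Witt chain, so $HH^1(H)/\fr\cong\Sl_2(K)$, although $HH^1_{\rad}(H)$ is solvable.

Now take $\omega$ copies of $H$, $\kappa$ copies of the Kronecker algebra, and a quiver of Dynkin type $A$ with $\kappa+\omega$ sinks. Identify the sources of the copies with these sinks, and declare all paths of length two through the identified vertices to be zero. The identified vertices are nodes, and separating them gives a stable equivalence with the product of the pieces \cite{MV}. Hence the resulting connected algebra is non-wild, and is of finite representation type when $\kappa=0$, see \cite{K}. It has exactly $\kappa$ Kronecker chains and $\omega$ Witt chains.
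\end{example}

\section{Solvable Lie algebras}

We finish with some consequences for solvability. An algebra of finite representation type has no doubles, so the following is immediate from Theorem \ref{main}.

\begin{corollary}
Let $A$ be basic, connected and of finite representation type. Then $HH^1(A)$ is not solvable if and only if either $p\geq5$ and $A\cong K[x]/(x^{pn})$, or $p=3$ and $A$ has a Witt chain.
\end{corollary}

For $n\geq1$, let $E_n$ be the algebra of the cyclic quiver with $n$ vertices and doubled arrows $\alpha_s,\beta_s$, modulo the quadratic relations in \eqref{eq:K}. It is self-injective and special biserial, hence tame \cite{WW}. The algebra $E_1$ is the exterior algebra on two generators, and $E_2$ is the trivial extension of the Kronecker algebra. The next result extends \cite[Theorem 1.3]{RSS} from the symmetric algebras listed there to all non-wild self-injective algebras.

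\begin{corollary}\label{selfinj}
Let $A$ be basic, connected, self-injective and non-wild. Then $HH^1(A)$ is solvable except in the following cases.
\begin{enumerate}
\item $p\neq2$ and $A\cong E_n$ for some $n\geq1$.
\item $p$ is odd and $A\cong K[x]/(x^{pn})$ for some $n\geq1$.
\item $p=2$ and $A\cong K[x,y]/(x^2,y^2)$.
\end{enumerate}
Among the algebras in \textup{(1)}, only $E_2$ is symmetric.
\end{corollary}

\begin{proof}
The indecomposable projective $A$-modules have simple socles, and these are pairwise non-isomorphic. In an open Kronecker chain both $\alpha_n$ and $\beta_n$ would lie in the socle of $Ae_{u_{n-1}}$, which is impossible. If there is a closed chain, then $A\cong E_n$ because $Q$ is connected.

Consider a Witt chain. If $b$ were present, then $b$ and $bx_r$ would be independent elements of the socle of $Ae_{i_r}$. So $b$ is absent, and dually so is $a$. If $r\geq2$, the simple module at $i_r$ would occur in the socles of both $Ae_{i_r}$ and $Ae_{i_{r-1}}$. Hence $r=1$ and $A\cong K[x]/(x^{3n})$. The list now follows from Theorem \ref{main}.

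The Nakayama permutation of $E_n$ is $s\mapsto s+2$, so $E_n$ can only be symmetric for $n\leq2$. For $p\neq2$ the socle of $E_1$ is spanned by a commutator, so $E_1$ is not symmetric.
\end{proof}

Finally, we return to the algebras of \cite{CSS} and remove the restrictions on the characteristic and on the multiplicities. Most cases of the following statement can also be extracted from \cite{ER,LX,RSS}.

\begin{corollary}
Let $F$ be any field, of characteristic $p\geq0$.
\begin{enumerate}
\item For a basic connected gentle $F$-algebra $A$, the Lie algebra $HH^1(A)$ is solvable unless $p\neq2$ and $A$ is the Kronecker algebra.
\item For the Brauer graph algebra $A$ over $F$ of a connected Brauer graph $\Gamma$ with arbitrary multiplicities, $HH^1(A)$ is solvable except in the following cases:
\begin{itemize}
\item $p\neq2$ and $\Gamma$ is a cycle with two edges, with both multiplicities equal to $1$;
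\item $p$ is odd and $\Gamma$ is a single edge whose two ends have multiplicities $1$ and $m$, where $p\mid m+1$;
\item $p=2$ and $\Gamma$ is a single loop at a vertex of multiplicity $1$.
\end{itemize}
\end{enumerate}
\end{corollary}

\begin{proof}
Solvability of $HH^1(A)$ is unaffected by extension of scalars, so we may assume that $F$ is algebraically closed. The algebras are special biserial, hence non-wild \cite{WW}.

(1) The algebra $F[x,y]/(x^2,y^2)$ is not gentle, which settles the case $p=2$. Let $p\neq2$. The loops of a gentle algebra square to zero, so there are no mobile vertices. Along two consecutive doubles, two of the four paths of length two are linearly independent, so \eqref{eq:K} never holds. A Kronecker chain is therefore a single open double. Any further arrow starting at $u_1$ or ending at $u_0$ would have a non-zero product with $\alpha_1$ or $\beta_1$. So $Q$ is the Kronecker quiver.

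(2) The algebra $A$ is symmetric, so we only have to find the graphs which give the symmetric algebras in Corollary \ref{selfinj}. The simple modules correspond to the edges of $\Gamma$, and $\dim A=\sum_vm(v)\operatorname{val}(v)^2$, where $m(v)$ is the multiplicity and $\operatorname{val}(v)$ the valency of the vertex $v$.

The algebra $E_2$ has two simple modules, dimension $8$ and no loops in its quiver. This forces the first graph in the list, which does give $E_2$. A graph consisting of one loop at a vertex of multiplicity $m$ gives a local algebra of dimension $4m$ with two generators, which is $F[x,y]/(x^2,y^2)$ for $m=1$. A single edge with multiplicities $1$ and $m$ gives $F[x]/(x^{m+1})$. A single edge with multiplicities $m,m'\geq2$ gives $F[x,y]/(xy,x^m-y^{m'})$. In this last algebra $x^2\neq0$, so it is not isomorphic to $F[x,y]/(x^2,y^2)$ when $p=2$.
\end{proof}

\end{document}
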